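\documentclass{amsart}
\usepackage{amsfonts, amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[First order difference equations]{A short proof of the Malmquist--Steinmetz theorem for first order difference equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Korhonen and Zhang classified the equations
    \begin{equation}\label{abstract_eq}
    f(z+1)^n=R(z,f),\qquad \deg_f(R(z,f))=n,\tag{\dag}
    \end{equation}
with meromorphic coefficients that possess an admissible meromorphic solution. A short proof of this classification is given, in its corrected form with eleven equations besides the linear and the Riccati equation. The shifts of a solution generate a tower of algebraic function fields, which have genus at most one by Yamanoi's extension of Picard's theorem. The Riemann--Hurwitz formula and a symmetry of the tower then locate the critical values of $R$, and the equations are read off from these values.
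\end{abstract}
\maketitle

\section{Introduction}\label{intro}

A single transcendental meromorphic solution is often enough to determine the form of a first order equation. Malmquist \cite{Malmquist} proved that among the equations $f'=R(z,f)$, with $R$ rational, only the Riccati equation can have such a solution. For $(f')^n=R(z,f)$ the work of Steinmetz \cite{Steinmetz} and of Bank and Kaufman \cite{BK} leaves five further types, up to M\"obius transformations.

For difference equations some extra hypothesis is needed. Yanagihara \cite{Yanagihara} found non-trivial meromorphic solutions of $f(z+1)=R(f(z))$ for every rational $R$, but showed that slowly growing transcendental solutions occur only when $R$ has degree one. Ablowitz, Halburd and Herbst \cite{AHH} later proposed slow growth as a difference version of the Painlev\'e property. For the equation
    \begin{equation}\label{intro_eq}
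    f(z+1)^n=R(z,f),
    \end{equation}
an admissible solution of hyper-order less than one forces $\deg_f(R(z,f))=n$. Assuming only this equality, Korhonen and Zhang \cite[Theorem~3.1]{KZ1} stated that an equation \eqref{intro_eq} with an admissible solution reduces to a linear or Riccati equation, or to one of ten others. Their proof distinguishes the possible factorizations of $R$ and treats each by substitutions and by the Nevanlinna theory of algebroid functions.

That list is one equation short, so the statement in \cite{KZ1} is not true as printed. The same authors found the missing equation in \cite{KZ2}, where they gave a second and shorter derivation for rational coefficients. It is the simplest earlier proof known to us. It rests on five lemmas about completely ramified functions, whose proofs draw on \cite{KZ1} and \cite{ZK}, followed by a comparison of coefficients in six cases. One of these lemmas says that if $f$ is completely ramified over $\gamma$, then it is also completely ramified over $\omega\gamma$ whenever $\omega^n=1$.

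The purpose of this paper is to give a short and self-contained proof of the corrected theorem, for arbitrary admissible coefficients and with no condition on growth. We measure ramification in the function fields generated by the shifts $f(z+j)$, instead of in the complex plane. Apart from elementary properties of the characteristic function, analysis enters only once, to show that these fields have genus at most one. For this we use Corollary~2 of Yamanoi's paper \cite{Yamanoi}, where the earlier proofs use Corollary~1, the second main theorem for small functions. In the autonomous case it is just Picard's theorem on curves of genus greater than one. All the restrictions on $R$ then come from one algebraic statement, Lemma~\ref{main_lemma}. No estimates for algebroid functions and no iteration of zeros or poles are required.

The idea of exploiting the symmetry $\gamma\mapsto\omega\gamma$ is taken from \cite{KZ2,ZK}, although our form of it and its proof are different. Genus arguments have a long history in Malmquist type theorems for differential equations, see Eremenko \cite{Eremenko}. Following ramification through a recursively defined tower is a standard technique for curves over finite fields \cite[Chapter~7]{Stichtenoth}.

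Section~\ref{prelim_sec} collects the results that we quote. The theorem is stated in Section~\ref{malm_sec}, where we also check that the eleventh equation cannot be omitted. Its proof occupies Sections~\ref{proof1_sec}--\ref{proof3_sec}.

\section{Preliminaries}\label{prelim_sec}

Let $\mathcal{M}$ be the field of functions meromorphic in $\mathbb{C}$, and let $f\in\mathcal{M}$ be nonconstant. As usual, $S(r,f)$ stands for a quantity which is $o(T(r,f))$ as $r\to\infty$ outside a set of finite logarithmic measure. Following \cite{KZ1}, put
    \begin{align*}
    \mathcal{S}(f)&=\{c\in\mathcal{M}: T(r,c)=S(r,f)\},\\
    \mathcal{S}'(f)&=\{c\in\mathcal{M}: T(r,c(z+j))=S(r,f(z+j))\text{ for } j=0,1,2,\ldots\},
    \end{align*}
and call $f$ an \emph{admissible} solution of a difference equation if the coefficients belong to $\mathcal{S}'(f)$. We write $\overline{f}$ for $f(z+1)$.

Two elementary facts will be used, see \cite{Laine}. The first is the Valiron--Mohon'ko identity $T(r,R(f))=\deg(R)\,T(r,f)+S(r,f)$, for a rational function $R$ with coefficients in $\mathcal{S}(f)$. The second is that a meromorphic root $h$ of $h^m+c_1h^{m-1}+\cdots+c_m=0$ satisfies $T(r,h)\leq\sum T(r,c_i)+O(1)$. Hence the fields $\mathcal{S}(f)$ and $\mathcal{S}'(f)$ are algebraically closed in $\mathcal{M}$. The only deep result we need is the following, which is also discussed in the survey \cite{EL}.

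\begin{theorem}[{Yamanoi \cite[Corollary~2]{Yamanoi}}]\label{picard}
Let $F(x,y)$ be a polynomial with coefficients $c_1,\ldots,c_m\in\mathcal{M}$ which, for generic $z$, defines an irreducible curve of genus greater than one. If $u,v\in\mathcal{M}$ satisfy $F(u,v)=0$, then
    \begin{equation*}
    T(r,u)+T(r,v)=O\Bigl(\log r+\sum_{i=1}^mT(r,c_i)\Bigr)
    \end{equation*}
as $r\to\infty$ outside a set $E$ with $\int_E d\log\log r<\infty$.
\end{theorem}

The hypothesis holds if $F=0$ is an irreducible curve of genus greater than one over the algebraic closure of the field of its coefficients, since these properties survive generic specialization.

For function fields we refer to \cite{Stichtenoth}. Let $K\supset\mathbb{C}$ be an algebraically closed field, $\hat{K}=K\cup\{\infty\}$, and let $L$ be a function field of one variable over $K$. By points of $L$ we mean the points of its smooth projective curve. For $g\in L\setminus K$ and $a\in\hat{K}$ set
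    \begin{equation*}
    \Theta_L(a,g)=1-\frac{\#\{\text{points of $L$ at which } g=a\}}{[L:K(g)]}.
    \end{equation*}
This number lies in $[0,1)$. It does not decrease when $L$ is replaced by a finite extension $L'$, because at most $[L':L]$ points of $L'$ lie over each point of $L$. The Riemann--Hurwitz formula reads
    \begin{equation}\label{RH}
    \sum_{a\in\hat{K}}\Theta_L(a,g)=2-\frac{2-2\operatorname{genus}(L)}{[L:K(g)]}.
    \end{equation}

\section{The difference Malmquist--Steinmetz theorem}\label{malm_sec}

Consider the equation
    \begin{equation}\label{eq}
    \overline{f}^n=R(z,f),
    \end{equation}
where $R(z,f)$ is rational in $f$ with meromorphic coefficients. As in \cite{KZ1}, reducing \eqref{eq} includes taking a root of both sides when $R$ is a perfect power. This step is justified at the beginning of Section~\ref{proof1_sec}.

\begin{theorem}\label{dtheorem}
Let $n\geq1$, and let $f$ be an admissible meromorphic solution of \eqref{eq} with $\deg_f(R(z,f))=n$. Then either $f$ satisfies one of the equations
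    \begin{equation}\label{riccati}
    \overline{f}=a_1f+a_2,\qquad \overline{f}=\frac{b_1f+b_2}{f+b_3}
    \end{equation}
with $a_i,b_j\in\mathcal{S}'(f)$, or a transformation $f\to\alpha f$ or $f\to1/(\alpha f)$ reduces \eqref{eq} to one of
    \begin{align}
    \overline{f}^2 &= 1-f^2,\label{E1}\\
    \overline{f}^2 &= \delta_1(f^2-1),\label{E2}\\
    \overline{f}^2 &= 1-\left(\frac{\delta_2 f-1}{f-\delta_2}\right)^2,\label{E3}\\
    \overline{f}^2 &= \delta_3(1-f^{-2}),\label{E4}\\
    \overline{f}^2 &= 1-\left(\frac{f+3}{f-1}\right)^{2},\label{E5}\\
    \overline{f}^2 &= \frac{f^2-\kappa_1^2}{f^2-1},\label{E6}\\
    \overline{f}^2 &= \frac{\overline{\kappa}_2^2f^2-1}{f^2-1},\label{E7}\\
    \overline{f}^2 &= \theta\frac{f^2-\kappa_3f+1}{f^2+\kappa_3f+1},\label{E8}\\
    \overline{f}^3 &= 1-f^3,\label{E9}\\
    \overline{f}^3 &= 1-f^{-3},\label{E10}\\
    \overline{f}^2 &= \frac{(1+\delta_4)^2}{2(1+\delta_4^2)}\cdot\frac{(f-1)(f-\delta_4^2)}{(f-\delta_4)^2}.\label{E11}
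    \end{align}
Here $\alpha^3\in\mathcal{S}'(f)$ in the case of \eqref{E9} and \eqref{E10}, and $\alpha^2\in\mathcal{S}'(f)$ otherwise. Moreover $\theta=\pm1$, the functions $\delta_1,\delta_2^2,\delta_3,\delta_4,\kappa_1^2,\kappa_2^2,\kappa_3^2$ belong to $\mathcal{S}'(f)$, $\delta_2\not\equiv\pm1$, $\delta_4\not\equiv0,\pm1,\pm i$, and
    \begin{gather*}
    \overline{\delta}_1(\delta_1+1)+1=0,\qquad \overline{\delta}_3\delta_3=\overline{\delta}_3+\delta_3,\qquad 8\overline{\delta}_4^4\delta_4(1+\delta_4^2)=(1+\delta_4)^4,\\
    \overline{\kappa}_1^2=\kappa_1^2,\qquad \overline{\kappa}_2^2\kappa_2^2=1,\qquad \overline{\kappa}_3^2(\kappa_3^2-4)=2(1-\theta)\kappa_3^2-8(1+\theta).
    \end{gather*}
\end{theorem}

In particular, $\alpha$ and $\delta_2$ are small algebroid functions of degree at most $3$ and $2$, respectively, as asserted in \cite{KZ1}. Equations \eqref{E1}--\eqref{E10} form the list of that paper, and \eqref{E11} is the equation added in \cite{KZ2}, where it is solved by elliptic functions.

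For completeness we verify that \eqref{E11} is needed; this is not used in the proof. Let $\delta_4=\delta$ be a root of $2\delta^2+\delta+1=0$. Then $1+\delta=-2\delta^2$ and $1+\delta^2=2\delta^3$, so the condition on $\delta_4$ holds. Put $\gamma=\delta^2$ and let $R(f)$ be the right-hand side of \eqref{E11}. Up to nonzero constant factors, $R(x)-1$, $R(x)-\gamma^2$ and $R'(x)$ are equal to
    \begin{equation*}
    \frac{(x+1)(x+\gamma)}{(x-\delta)^2},\qquad \frac{(x+\delta)^2}{(x-\delta)^2},\qquad \frac{x+\delta}{(x-\delta)^3}.
    \end{equation*}
Let $s$ be a nonconstant elliptic function with $s'^2=(s^2-1)(s^2-\gamma^2)$. Its $1$-points and $\gamma$-points are double, so $y=\sqrt{R(s)}$ is meromorphic. By the formulas above, $y'^2=R'(s)^2s'^2/(4R(s))$ is a constant multiple of $(y^2-1)(y^2-\gamma^2)$. Hence $y(u)=s(\lambda u+\mu)$ with constants $\lambda\neq0$ and $\mu$. If $\varphi$ is a nonconstant entire solution of $\overline{\varphi}=\lambda\varphi+\mu$, then $f=s(\varphi)$ is an admissible solution of \eqref{E11}. It does not satisfy \eqref{riccati}, as $R$ is not a square. Finally, $R$ has exactly three distinct zeros and poles, and the two simple ones are finite, nonzero and not opposite. This property is preserved by the transformations in the theorem, and none of \eqref{E1}--\eqref{E10} has it.

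\section{Restrictions on the ramification of \eqref{eq}}\label{proof1_sec}

Write $\mathcal{S}'=\mathcal{S}'(f)$, and regard $R$ as a rational function $R(x)$ over $\mathcal{S}'$. Fix an algebraic closure $\Omega$ of $\mathcal{M}$ and extend the shift to an automorphism $\sigma$ of $\Omega$. We continue to write $\overline{c}=\sigma c$, with $\overline{\infty}=\infty$, and we put $f_j=\sigma^jf$ for $j\in\mathbb{Z}$. Zeros and poles of $R$ are taken in $\Omega\cup\{\infty\}$. Thus the orders of the zeros add up to $n$, and so do those of the poles.

Let $k$ be the greatest common divisor of all these orders. Factoring over $\mathcal{S}'$ gives $R=AR_1^k$ with $A\in\mathcal{S}'$ and $R_1\in\mathcal{S}'(x)$. The meromorphic function $B=\overline{f}^{n/k}/R_1(f)$ satisfies $B^k=A$, so $B\in\mathcal{S}'$. Therefore $f$ is an admissible solution of $\overline{f}^{n/k}=BR_1(f)$, whose right-hand side has degree $n/k$. If $n/k=1$, this is \eqref{riccati}. We may thus assume from now on that
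    \begin{equation}\label{coprime}
    n\geq2\quad\text{and}\quad k=1.
    \end{equation}
Then $R$ is not a proper power, and $y^n-R(x)$ is irreducible over $\Omega(x)$.

The Valiron--Mohon'ko identity, applied to the shifts of \eqref{eq}, gives $T(r,f_j)=T(r,f)+S(r,f)$ for $j\geq0$. Consequently $\sigma\mathcal{S}'\subset\mathcal{S}'$, and the field
    \begin{equation*}
    K_0=\{c\in\mathcal{M}:\sigma^jc\in\mathcal{S}(f)\text{ for all sufficiently large } j\}
    \end{equation*}
contains $\mathcal{S}'$ but not $f$. It is algebraically closed in $\mathcal{M}$, and $\sigma K_0=K_0$. Let $K$ be its algebraic closure in $\Omega$. Then $\sigma K=K$, each $f_j$ is transcendental over $K$, and by \eqref{eq} the fields
    \begin{equation*}
    L_{i,j}=K(f_i,f_{i+1},\ldots,f_j),\qquad i\leq j,
    \end{equation*}
are function fields of one variable over $K$.

\begin{lemma}\label{genus_lemma}
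Each $L_{i,j}$ has genus at most one.
\end{lemma}

\begin{proof}
If $f$ is rational, then $K=\mathbb{C}$ and $L_{i,j}\subset\mathbb{C}(z)$ has genus zero by L\"uroth's theorem. Let $f$ be transcendental. Write $K_0(f_i,\ldots,f_j)=K_0(f_i,h)$ with a primitive element $h\in\mathcal{M}$, and let $F\in K_0[x,y]$ be irreducible with $F(f_i,h)=0$. Since $K_0$ is algebraically closed in $\mathcal{M}$, $F$ remains irreducible over $K$, and $L_{i,j}$ is the function field of the curve $F=0$. For large $l$, the curve $\sigma^lF=0$ has coefficients in $\mathcal{S}(f)$. It is irreducible of the same genus, and it contains $(f_{i+l},\sigma^lh)$, where $T(r,f_{i+l})=T(r,f)+S(r,f)$. By Theorem~\ref{picard} the genus cannot exceed one.
\end{proof}

The rest of the proof is algebraic. For $a\in\hat{K}$ define the monotone limit
    \begin{equation*}
    \Theta(a)=\lim_{j\to\infty}\Theta_{L_{-j,j}}(a,f).
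    \end{equation*}
Since $\sigma L_{i,j}=L_{i+1,j+1}$, and each $L_{i,j}$ is contained in some $L_{-l,l}$, we also have
    \begin{equation}\label{shifted}
    \Theta(a)=\lim_{j\to\infty}\Theta_{L_{-j,j}}(\overline{a},\overline{f}).
    \end{equation}
For $c\in K\setminus\{0\}$ put $\rho(c)=1-\#R^{-1}(\overline{c}^{\,n})/n$. Here and below, preimages are counted without multiplicity.

\begin{lemma}\label{main_lemma}
The function $\Theta\colon\hat{K}\to[0,1]$ has the following properties.
\begin{enumerate}
\item[(a)] $\sum_{a}\Theta(a)\leq2$.
\item[(b)] For every $b\in\hat{K}$,
    \begin{equation*}
    \sum_{R(a)=b}(1-\Theta(a))=\sum_{\overline{c}^{\,n}=b}(1-\Theta(c)).
    \end{equation*}
\item[(c)] $\Theta(a)\geq1-\gcd(n,e)/n$ if $a$ is a zero or pole of $R$ of order $e$, and $\Theta(c)\geq\rho(c)$ if $c\neq0,\infty$.
\item[(d)] There is a divisor $d>1$ of $n$ such that $\Theta(\omega a)=\Theta(a)$ whenever $\omega^d=1$.
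\end{enumerate}
\end{lemma}

\begin{proof}
(a) This follows from \eqref{RH} and Lemma~\ref{genus_lemma}.

(b) Both $K(f)$ and $K(\overline{f})$ have degree $n$ over $K(\overline{f}^n)=K(R(f))$. Hence, for any of our fields $L$ that contains $f$ and $\overline{f}$,
    \begin{equation}\label{degrees}
    [L:K(f)]=[L:K(\overline{f})].
    \end{equation}
Count the points of $L=L_{-j,j}$ at which $R(f)=\overline{f}^n$ takes the value $b$, first according to the value of $f$ and then according to that of $\overline{f}$. Divide by \eqref{degrees}, let $j\to\infty$ and use \eqref{shifted}.

(c) The field $L=L_{0,1}$ has degree $n$ over $K(f)$ and over $K(\overline{f})$. If $f$ takes the value $a$ with multiplicity $m$ at a point of $L$, then $n\mid em$ by \eqref{eq}. So $m\geq n/\gcd(n,e)$ and there are at most $\gcd(n,e)$ such points, which proves the first inequality. Next, $\overline{f}^n=\overline{c}^{\,n}$ at no more than $n\cdot\#R^{-1}(\overline{c}^{\,n})$ points of $L$. The automorphisms $\overline{f}\mapsto\omega\overline{f}$, $\omega^n=1$, of $L$ over $K(f)$ show that these points are shared equally among the $n$ values $\omega\overline{c}$. Thus $\Theta(c)\geq\Theta_L(\overline{c},\overline{f})\geq\rho(c)$.

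(d) Put $P_j=L_{-j,0}$ and $\Theta_j(a)=\Theta_{P_j}(a,f)$, so that $\Theta_j\leq\Theta$. For $j\geq1$, the field $P_j$ is obtained by adjoining $f$ to $\sigma^{-1}P_{j-1}=L_{-j,-1}$, which contains $f^n$. This is a Kummer extension. Its degree $d_j$ divides $n$, and its automorphisms are $f\mapsto\omega f$ with $\omega^{d_j}=1$. Therefore
    \begin{equation}\label{symmetry}
    \Theta_j(\omega a)=\Theta_j(a)\qquad\text{whenever }\omega^{d_j}=1.
    \end{equation}
We have $d_1=n$. Moreover, by the shift of \eqref{degrees},
    \begin{equation*}
    [P_j:K(f)]=[P_j:K(f_{-1})]=d_j\,[P_{j-1}:K(f)],
    \end{equation*}
so that also $[P_j:P_{j-1}]=d_j$.

Suppose that some $d_j$ equals $1$, and choose $j$ with $d_j>1=d_{j+1}$. Then $P_j=P_{j+1}=\sigma^{-1}P_j$, so $P_j$ contains every shift of $f$. Hence $\Theta=\Theta_j$, and \eqref{symmetry} gives the claim.

Otherwise $[P_j:K(f)]\geq2^j$ for all $j$, and $\sum_a\Theta_j(a)\geq2-2^{1-j}$ by \eqref{RH}. Together with (a) this gives $0\leq\Theta-\Theta_j\leq2^{1-j}$. Some value $d$ occurs infinitely often among the $d_j$, and the claim follows from \eqref{symmetry} in the limit.
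\end{proof}

The transformation $f\to1/f$ replaces $R(x)$ by $1/R(1/x)$, and $f\to\alpha f$ with $\alpha\in K\setminus\{0\}$ replaces it by $\overline{\alpha}^{\,-n}R(\alpha x)$. We call these \emph{inversion} and \emph{scaling by $\alpha$}. They change neither \eqref{coprime} nor the fields $L_{i,j}$, so Lemma~\ref{main_lemma} applies to the transformed equation as well.

In each case below we invert at most once and then scale once, by an $\alpha$ with $\alpha^n\in\mathcal{S}'$. The new $R$ is then a quotient of coprime polynomials in which the coefficients of $x^j$ lie in $\alpha^j\mathcal{S}'$. Taking ratios of coefficients gives $\delta_1,\delta_2^2,\delta_3,\kappa_i^2\in\mathcal{S}'$, and also $\delta_4\in\mathcal{S}'$ if $\alpha\in\mathcal{S}'$. So smallness has to be checked for $\alpha$ only. For this we note that, before scaling, the sum and the product of the finite simple zeros of $R$ lie in $\mathcal{S}'$, and likewise for the poles.

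Let $N$ be the number of distinct zeros and poles of $R$ in $\hat{K}$. By \eqref{coprime}, $N\geq3$. The total ramification of $R$ is $2n-2$, of which $2n-N$ lies over $0$ and $\infty$. Every other value is equal to $\overline{c}^{\,n}$ for exactly $n$ elements $c$, and so
    \begin{equation}\label{mass}
    \sum_{c\neq0,\infty}\rho(c)=\sum_{b\neq0,\infty}\bigl(n-\#R^{-1}(b)\bigr)=N-2.
    \end{equation}
By (a) and (c) we conclude that $N=4$ or $N=3$.

\section{Equation \eqref{eq} with $N=4$}\label{proof2_sec}

In this case (a), (c) and \eqref{mass} force
    \begin{equation*}
    \Theta(0)=\Theta(\infty)=0,\qquad \Theta(c)=\rho(c)\quad(c\neq0,\infty).
    \end{equation*}
Hence $\Theta$ is invariant under all $n$-th roots of unity, and so $\Theta\leq2/n$ by (a). By (c), the order $e$ of any zero or pole satisfies $n-\gcd(n,e)\leq2$. If $n\geq5$, all the orders are therefore equal to $n$, and if $n=4$ they are all even. Both alternatives contradict \eqref{coprime}, so $n=3$ or $n=2$.

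\subsection{The case $n=3$}
A zero or pole of order less than $3$ has $\Theta\geq2/3$, so there are at most three such points. After an inversion, $R$ thus has a triple pole and three simple zeros, and $\Theta$ vanishes outside these zeros. By invariance they are the cube roots of some $\alpha^3\neq0,\infty$, and $\alpha^3\in\mathcal{S}'$ is their product. Scale by $\alpha$. Now $\rho(1)=2/3$, which means that $R^{-1}(1)$ is a single point. So $1-R$ has a triple zero and a triple pole, and $1-R=M^3$ for a M\"obius map $M$. This map permutes the cube roots of unity, since they are the zeros of $R$. All six permutations are realized by the maps $\omega x^{\pm1}$, $\omega^3=1$, so $M$ is one of these. Hence $R=1-x^{\pm3}$, and we have \eqref{E9} or \eqref{E10}.

\subsection{The case $n=2$}
The four zeros and poles are simple, so $\Theta=\rho=1/2$ at these points and $\Theta=0$ elsewhere. Thus they are finite and nonzero, they form two opposite pairs, and the shifts of their squares are the two critical values of $R$.

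\medskip
\noindent\textbf{Case 1:} The poles are opposite, say $\pm\alpha$. Then $\alpha^2\in\mathcal{S}'$, and scaling by $\alpha$ gives $R=A(x^2-\kappa^2)/(x^2-1)$. The critical values $R(\infty)=A$ and $R(0)=A\kappa^2$ are $1$ and $\overline{\kappa}^2$ in some order. Either $A=1$ and $\overline{\kappa}^2=\kappa^2$, which is \eqref{E6}, or $A=\overline{\kappa}^2$ and $\overline{\kappa}^2\kappa^2=1$, which is \eqref{E7}.

\medskip
\noindent\textbf{Case 2:} The poles are the negatives of the zeros. Scale by a square root $\alpha$ of the product of the zeros. The zeros become $\lambda$ and $1/\lambda$, and with $\kappa=\lambda+1/\lambda$ we get
    \begin{equation*}
    R=\theta\,\frac{x^2-\kappa x+1}{x^2+\kappa x+1}
    \end{equation*}
for some $\theta\in K$. Since $R(1/x)=R(x)$, the critical points are $\pm1$, and therefore
    \begin{equation*}
    \left\{\theta\,\frac{2-\kappa}{2+\kappa},\ \theta\,\frac{2+\kappa}{2-\kappa}\right\}=\bigl\{\overline{\lambda}^2,\ \overline{\lambda}^{-2}\bigr\}.
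    \end{equation*}
Taking products gives $\theta^2=1$. Taking sums gives $\overline{\kappa}^2-2=\theta(8+2\kappa^2)/(4-\kappa^2)$, which is the condition on $\kappa_3$ in the theorem. This is \eqref{E8}.

\section{Equation \eqref{eq} with $N=3$}\label{proof3_sec}

After an inversion, $R$ has one pole $\beta$, of order $n$, and two zeros $\alpha_1,\alpha_2$. By \eqref{coprime} the orders of the zeros are prime to $n$. By \eqref{mass}, $R$ has exactly one critical value different from $0$ and $\infty$. Writing it as $\overline{\gamma}^{\,n}$, we obtain from (c) that
    \begin{equation*}
    \Theta(\alpha_i)\geq1-\frac1n,\qquad \Theta(\omega\gamma)\geq\frac1n\quad(\omega^n=1).
    \end{equation*}
Also, (b) with $b=0$ says that
    \begin{equation}\label{zero}
    1-\Theta(0)=(1-\Theta(\alpha_1))+(1-\Theta(\alpha_2)).
    \end{equation}

Neither zero is $0$. Indeed, if $\alpha_1=0$, then $\Theta(\alpha_2)=1$ by \eqref{zero}, so these two points contribute at least $3/2$ to the sum in (a). A further contribution of at least $1$ comes from the points $\omega\gamma$ if $\alpha_2=\infty$, and from a point $\omega\alpha_2\neq\alpha_2$ given by (d) if $\alpha_2$ is finite. This is impossible.

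By \eqref{zero}, $\Theta(0)\geq1-2/n$. At least $n-2$ of the points $\omega\gamma$ differ from $0$, $\alpha_1$ and $\alpha_2$, so (a) yields
    \begin{equation*}
    \left(1-\frac2n\right)+2\left(1-\frac1n\right)+\frac{n-2}{n}\leq2,
    \end{equation*}
that is, $n\leq3$. If $n=3$, then by (d) a finite zero gives three nonzero points with $\Theta\geq2/3$, and since $\Theta(0)\geq1/3$ this contradicts (a).

Hence $n=2$. By (d), $\Theta(-a)=\Theta(a)$. Thus $\Theta\geq1/2$ on the set
    \begin{equation*}
    \Sigma=\{\pm\alpha_1,\pm\alpha_2,\pm\gamma\},
    \end{equation*}
which can therefore have at most four elements. Up to the numbering of the zeros there are three cases.

\medskip
\noindent\textbf{Case 1:} $\{\alpha_1,\alpha_2\}=\{\pm\gamma\}$. Scale by $\alpha=\alpha_1$, noting that $\alpha^2=-\alpha_1\alpha_2\in\mathcal{S}'$. The zeros become $\pm1$ and the finite critical value becomes $1$. If $\beta=\infty$, then $R=A(x^2-1)$ and this critical value is $-A$, so we have \eqref{E1}. Otherwise $R=A(x^2-1)/(x-\beta)^2$ with $\beta\neq\pm1$, and the critical value is $R(1/\beta)=A/(1-\beta^2)$. Hence
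    \begin{equation*}
    R=\frac{(1-\beta^2)(x^2-1)}{(x-\beta)^2}=1-\left(\frac{\beta x-1}{x-\beta}\right)^2,
    \end{equation*}
which is \eqref{E3}.

\medskip
\noindent\textbf{Case 2:} $\alpha_2=\infty$. Then $\alpha_1=\pm\gamma$, since $\#\Sigma\leq4$. Scaling by $\alpha=-\alpha_1\in\mathcal{S}'$ gives $R=A(x+1)/(x-\beta)^2$ with finite critical value $R(-\beta-2)=1$, that is, $A=-4(\beta+1)$. By (b) with $b=\infty$ we have $\Theta(\beta)=\Theta(\infty)\geq1/2$. The points $\pm1,\pm\beta,\infty$ cannot be five distinct points, so $\beta=0$ or $\beta=1$.

If $\beta=0$, then $\Theta=1/2$ on $\{0,\pm1,\infty\}$ and $\Theta=0$ elsewhere. But $R^{-1}(-8)=\{1,-1/2\}$, so (b) with $b=-8$ reads $3/2=2$. Hence $\beta=1$ and $R=-8(x+1)/(x-1)^2$, which is \eqref{E5}.

\medskip
\noindent\textbf{Case 3:} Both zeros are finite and $\alpha_1\neq\pm\gamma$. Scale by $\alpha=\alpha_1$. Then $\Sigma=\{\pm1,\pm\gamma\}$ has four elements, so $\Theta=1/2$ on $\Sigma$ and $\Theta=0$ elsewhere. Changing the sign of $\gamma$ if necessary, we have $\alpha_2=-1$ or $\alpha_2=\gamma$. Since $\overline{\gamma}^2\neq1$, the fibre $R^{-1}(1)$ has two points, and by (b) with $b=1$ both belong to $\Sigma$. Thus
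    \begin{equation*}
    R^{-1}(0)=\{1,\alpha_2\},\qquad R^{-1}(1)=\Sigma\setminus\{1,\alpha_2\}.
    \end{equation*}
These two pairs determine the M\"obius involution $\tau$ with $R\circ\tau=R$. Its fixed points are the critical points of $R$: one is $\beta$, and at the other $R$ takes the value $\overline{\gamma}^2$.

Suppose that $\alpha_2=-1$. Then $\alpha^2\in\mathcal{S}'$ as in Case~1, $\tau(x)=-x$, and $\beta$ is $\infty$ or $0$. If $\beta=\infty$, then $R=\delta_1(x^2-1)$, where
    \begin{equation*}
    R(0)=-\delta_1=\overline{\gamma}^2,\qquad R(\gamma)=\delta_1(\gamma^2-1)=1.
    \end{equation*}
Shifting the second relation gives $\overline{\delta}_1(\delta_1+1)+1=0$, and we have \eqref{E2}. If $\beta=0$, then $R=\delta_3(1-x^{-2})$, where
    \begin{equation*}
    R(\infty)=\delta_3=\overline{\gamma}^2,\qquad R(\gamma)=\delta_3(1-\gamma^{-2})=1.
    \end{equation*}
In the same way $\overline{\delta}_3\delta_3=\overline{\delta}_3+\delta_3$, and we have \eqref{E4}.

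Suppose finally that $\alpha_2=\gamma$. Then $\tau(x)=\gamma/x$, so $\gamma=\beta^2$ and $\beta\neq0,\pm1,\pm i$. Now $R=A(x-1)(x-\beta^2)/(x-\beta)^2$, where
    \begin{equation*}
    R(-1)=\frac{2A(1+\beta^2)}{(1+\beta)^2}=1,\qquad R(-\beta)=\frac{A(1+\beta)^2}{4\beta}=\overline{\beta}^4.
    \end{equation*}
This is \eqref{E11} with $\delta_4=\beta$, together with the condition on $\delta_4$.

It remains to show that $\alpha\in\mathcal{S}'$ in this last case. Before scaling, $\overline{\alpha}_2^2$ is the only finite critical value of $R\in\mathcal{S}'(x)$. It is therefore fixed by every automorphism of $K$ over $K_0$, and so $\alpha_2^2\in K_0$. The elements $\alpha_1\alpha_2$ and $\alpha_1+\alpha_2\neq0$ lie in $\mathcal{S}'$. Hence $\alpha_2=(\alpha_2^2+\alpha_1\alpha_2)/(\alpha_1+\alpha_2)$ is meromorphic, and so is $\alpha=\alpha_1$. Being algebraic over $\mathcal{S}'$, it belongs to $\mathcal{S}'$. Theorem~\ref{dtheorem} is proved. \qed

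\end{document}
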